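\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sig}{\Sigma}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\Mgp}{\mathscr{M}^{\mathrm{gp}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\Clog}{\mathscr{C}^{\infty,\log}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\HH}{\mathsf{H}}
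\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Regularized integrals from Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont, Panzer and Pym proved that logarithmically divergent forms on a manifold with log corners satisfy de Rham's theorem, admit a canonical regularized integral, and compute the periods of a class of logarithmic varieties. We give a shorter and more elementary proof. Logarithmic functions are treated as actual functions on the set of tangential basepoints, so that pulling them back is just composition. The integral is then built from Stokes' formula by induction on the dimension, without cohomology and without any nondegeneracy assumption. A single homotopy operator yields both the integral and the de Rham theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

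\subsection{Motivation}
Suppose that we wish to assign a value to the divergent integral
\[
I=\iint_{[0,1]^2}\frac{\dd x}{x}\wedge\frac{\dd y}{y}=\iint_{[0,1]^2}\dd u_1\wedge\dd u_2,
\qquad u_1=\log x,\quad u_2=\log y.
\]
The logarithms are infinite on two edges of the square, so we must say what they are to mean there. Let us declare that $u_1=m_1u_2+c_1$ on the edge $x=0$, that $u_2=m_2u_1+c_2$ on the edge $y=0$, and that $(u_1,u_2)$ takes a value $(\ell_1,\ell_2)$ at the origin which satisfies both equations. If Stokes' formula is to hold, no freedom is left. The primitive $u_1\,\dd u_2$ vanishes on the edges $x=1$ and $y=1$, and the other two edges give
\[
I=-\int_{\ell_2}^0(m_1u_2+c_1)\,\dd u_2+\int_{\ell_1}^0m_2u_1\,\dd u_1
=\ell_1\ell_2-\tfrac12\bigl(m_1\ell_2^2+m_2\ell_1^2\bigr).
\]
We could also have used the primitive $-u_2\,\dd u_1$. The answer is the same: the two primitives differ by $\dd(u_1u_2)$, and when this form is integrated over the boundary, each corner contributes twice with opposite signs.

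Dupont, Panzer and Pym \cite{DPP} developed a general theory of such integrals, in which the integral is defined through relative cohomology and Stokes' formula is a consequence. In this paper we show that the calculation above can serve as the construction in every dimension. Reversing the order in this way removes most of the machinery from the proof.

\subsection{Approach and results}
We prove the main theorem of \cite{DPP}, that is, Theorem~1.1 there, in the precise form given by its statements 1.3--1.6. The terminology is recalled in the text.

\begin{theorem}[Dupont--Panzer--Pym]\label{thm:main}\leavevmode
\begin{enumerate}
\item Every manifold with log corners $\Sig$ has a sheaf $\cA^\bullet_\Sig$ of forms with logarithmic singularities, functorial for virtual morphisms. It is a resolution of $\RR$, and it computes absolute and relative singular cohomology, with or without compact supports.
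\item On oriented regularized manifolds with log corners, there is exactly one integral of compactly supported logarithmic forms that extends the absolutely convergent integral and obeys Stokes' formula. It also obeys the change of variables and Fubini formulae, and it induces the pairing with the fundamental class.
\item The Kato--Nakayama space defines a functor from complex varieties with log corners to manifolds with log corners, with virtual morphisms on both sides. It takes Deligne's tangential basepoints to virtual points, and the real points of a real variety lift to a submanifold with log corners. The Betti--de Rham periods of logarithmic cycles are regularized integrals.
\end{enumerate}
\end{theorem}

\subsubsection{Functions and forms}
A virtual point of $\Sig$ is a point decorated with a finite value for each logarithm. We define logarithmic functions as functions on the set of virtual points, which makes them functorial by construction. Logarithmic forms are ordinary forms in the coordinates $u_a=\log z_a$, and we check that their coefficients are stable under integration in one coordinate (Lemma~\ref{lem:primitive}). The usual homotopy operator $K$ therefore acts on them, and the usual proof of the Poincar\'e lemma gives part (1).

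\subsubsection{Integration}
Near a boundary point we can start the integration in $K$ from outside the support of a form. No divergence arises, and we get $\dd K+K\dd=\mathrm{id}$ on compactly supported forms. Stokes' formula then forces
\[
\int_\Sig\omega=\int_{\partial\Sig}K\omega
\]
for a top form $\omega$ supported near that point. This proves uniqueness. Taking the formula as a definition proves existence, and the local definitions glue because they are unique. The argument occupies Sections~\ref{sec:unique} and \ref{sec:exist}.

\subsubsection{Periods}
Part (3) follows from polar coordinates and the first two parts, together with the comparison theorem of Kato--Nakayama \cite{KN}. That theorem, which is also an input in \cite{DPP}, is the only result from logarithmic geometry that we quote, and it is used only in Section~\ref{sec:periods}.

\subsection{Relation to other work}
The statements and the geometric framework are those of \cite{DPP}, which builds on Gillam--Molcho's positive log structures \cite{GM} and Howell's virtual morphisms \cite{Howell}. We know of no other proof; the later papers \cite{TD,Anghel} use the integral as constructed there. No result of \cite{DPP} is assumed below.

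In \cite{DPP}, logarithmic functions are given by generators and relations. A continuity principle makes them functorial, and an argument with Borel's lemma identifies them with actual functions. The integral is defined using the de Rham theorem for a symmetric semi-simplicial diagram. Its agreement with convergent integrals is then deduced from a \v{C}ech resolution and from Brown's Stokes theorem for singular forms \cite{Brown}. Our construction of the integral uses none of these steps. We recover the presentation and the cohomological definition afterwards (Propositions~\ref{prop:presentation} and \ref{prop:fundamental}), so the objects we construct are the same. We also treat real points without the linearization theorem for compact group actions used in \cite{DPP}.

Several of our ingredients are borrowed. The operator $K$ is the classical one \cite[\S4]{BT}. Lowering the dimension by taking primitives and applying Stokes' formula is how periods are computed by Brown \cite{Brown} and by Banks--Panzer--Pym \cite{BPP}, and how the examples in \cite{DPP} are evaluated; here it is used to prove that the integral exists. The flatness argument in Proposition~\ref{prop:presentation} follows \cite{DPP}, with a standard homogeneous partition of unity in place of Borel's lemma. Functoriality of Kato--Nakayama spaces is due to \cite{Howell,DPP2}, and our short verification uses the same dichotomy as the continuity principle of \cite{DPP2}. The set of complex virtual points appears in Campesato--Fichou--Parusi\'nski \cite{CFP} as the ``algebraic log-space''. Anghel \cite{Anghel} also compares the relative complex with forms on the interior, as we do in Theorem~\ref{thm:relative}.

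\subsection*{Conventions and notation}
We use the same letter for a space with a log structure and for the underlying space; supports and dimensions refer to the latter. Boundaries are oriented with the outward normal first. Numbered references to \cite{DPP} follow the arXiv version.

\section{Manifolds with log corners}
In this section we recall the definitions from \cite{DPP} and describe virtual points in coordinates.

\subsection{Charts and morphisms}
Manifolds with corners are modelled on open subsets of $[0,\infty)^n$. A function on such a subset is smooth if it extends locally to a smooth function on $\RR^n$. Equivalently \cite{Seeley}, it is smooth in the interior and all its derivatives extend continuously.

The model $[0,\infty)^n\times[0)^k$ is the space $[0,\infty)^n$ equipped with the sheaf of monoids
\[
\cM=\mathscr{C}^{\infty,>0}\,r_1^\NN\cdots r_n^\NN\cdot t_1^\NN\cdots t_k^\NN
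\]
and the homomorphism $\alpha\colon\cM\to\mathscr{C}^{\infty,\ge0}$ that is the identity on functions of $r$ and sends the formal symbols $t_j$ to zero. A \defn{manifold with log corners} $\Sig$ is a manifold with corners with a pair $(\cM,\alpha)$ locally isomorphic to such a model. We denote its interior by $\Sig^\circ$. The $r_a$ are the \defn{basic} coordinates and the $t_j$ are the \defn{phantom} coordinates, and we write $(z_1,\ldots,z_{n+k})=(r,t)$. A germ at $x$ of the group completion $\Mgp$ has a unique expression
\begin{equation}\label{eq:germ}
h\prod_{a\,:\,\alpha(z_a)(x)=0}z_a^{m_a},\qquad h\in\mathscr{C}^{\infty,>0}_x,\quad m_a\in\ZZ.
\end{equation}
A \defn{box} is a chart in which the $r_a$ range over a product of bounded intervals, each of the form $[0,b)$ or $(b',b)$ with $b'>0$. Boxes form a basis of the topology.

A \defn{virtual morphism} $\phi\colon\Sig\to\Psi$ is a smooth map together with a homomorphism $\phi^*\colon\phi^{-1}\Mgp_\Psi\to\Mgp_\Sig$ that extends the usual pullback of positive smooth functions. Keeping only the sections of $\cM$ with no phantom factor gives a manifold with log corners $\Sig^\bas$ on the same underlying space, and a projection $p\colon\Sig\to\Sig^\bas$.

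\subsection{Boundaries and regularizations}
A point of the \defn{boundary} $\partial\Sig$ is a point of $\Sig$ with a choice of local boundary hypersurface through it. In a chart, $\partial\Sig$ is the disjoint union of the faces $r_a=0$, and on such a face $z_a$ becomes a phantom. The natural map $i\colon\partial\Sig\to\Sig$ is a proper morphism, with $i^*(hz^m)=h|_{r_a=0}\,z^m$.

A point of $\partial^j\Sig$ thus carries an ordered list of $j$ distinct local hypersurfaces. The symmetric group $\mathfrak{S}_j$ permutes the list, and multiplies the induced orientation by the sign. The face map $d_l\colon\partial^j\Sig\to\partial^{j-1}\Sig$ forgets the $l$th entry, so that $d_j$ is the map $i$ for $\partial^{j-1}\Sig$.

\begin{definition}
A \defn{scale} on $\Sig$ is a virtual morphism $\Sig^\bas\to\Sig$ that is a section of $p$. A \defn{regularization} $s$ of $\Sig$ consists of an $\mathfrak{S}_j$-equivariant scale $s_j$ on $\partial^j\Sig$ for every $j\ge0$, such that
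\begin{equation}\label{eq:compatible}
s_{j-1}\circ p\circ d_l\circ s_j=d_l\circ s_j\qquad(1\le l\le j).
\end{equation}
\end{definition}

Open subsets inherit regularizations, and $\partial\Sig$ has the regularization $(s_{j+1})_{j\ge0}$. A product $\Sig\times\Sig'$ is regularized by the scales $s_j\times s'_l$ on the pieces $\partial^j\Sig\times\partial^l\Sig'$ of its iterated boundaries.

\subsection{Virtual points}
A \defn{virtual point} of $\Sig$ is a virtual morphism $*\to\Sig$. Explicitly, it is a pair $(x,v)$, where $x\in\Sig$ and $v\colon\Mgp_x\to\RR_{>0}$ is a homomorphism that extends evaluation of positive functions. Let $V(\Sig)$ be the set of virtual points, and $\pi\colon V(\Sig)\to\Sig$ the projection. In a chart, put
\[
u_a(x,v)=\log v(z_a).
\]
By \eqref{eq:germ}, the number $u_a$ equals $\log r_a(x)$ if $z_a$ is basic and positive at $x$, and is otherwise arbitrary. When $k=0$, a virtual point is therefore a tangential basepoint: the positive normal vector $\sum v(r_a)\partial_{r_a}$, summed over the $a$ with $r_a(x)=0$.

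The set $V^\circ(\Sig)=\pi^{-1}(\Sig^\circ)$ is an ordinary manifold with coordinates $u_1,\ldots,u_{n+k}$. For a box it is a product of open intervals, and for $k=0$ it is just $\Sig^\circ$.

\section{Logarithmic functions and forms}

\subsection{Functions on virtual points}
\begin{definition}
A \defn{logarithmic function} on an open set $U\subset\Sig$ is a map $\pi^{-1}(U)\to\RR$ which, locally on $U$, is a polynomial in functions of the form
\[
(x,v)\mapsto g(x)\qquad\text{and}\qquad\log f\colon(x,v)\mapsto\log v(f),
\]
with $g$ smooth and $f\in\Mgp$. These functions form a sheaf of algebras $\Clog_\Sig$.
\end{definition}

A virtual morphism $\phi\colon\Sig\to\Psi$ induces a map $V(\Sig)\to V(\Psi)$. Composition with this map sends $g$ to $g\circ\phi$ and $\log f$ to $\log\phi^*f$. Hence $\Clog$ is functorial.

Since $\log(hz^m)=\log h+\sum m_au_a$, a logarithmic function is locally a finite sum
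\begin{equation}\label{eq:expansion}
F=\sum_If_I(r)\,u^I
\end{equation}
with smooth coefficients. By a partition of unity, one such expression suffices near any compact subset of a chart. To restrict $F$ to the face $r_a=0$, we set $r_a=0$ in the coefficients and leave $u$ unchanged.

\begin{lemma}\label{lem:dense}
A logarithmic function that vanishes on $V^\circ(\Sig)$ is zero.
\end{lemma}

\begin{proof}
Take a virtual point over $x$, with coordinates $u$. Let $e_a=1$ if $z_a$ is basic and vanishes at $x$, and $e_a=0$ otherwise. For small $\varepsilon>0$, the point of $V^\circ(\Sig)$ with coordinates $u+e\log\varepsilon$ lies over $x+O(\varepsilon)$. The value of \eqref{eq:expansion} there is
\[
Q(\log\varepsilon)+o(1),\qquad\text{where }Q(T)=\sum_If_I(x)(u+Te)^I.
\]
If these values vanish, the polynomial $Q$ tends to zero as $T\to-\infty$, so $Q=0$. The value of $F$ at the given virtual point is $Q(0)$.
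\end{proof}

We may thus also regard logarithmic functions as smooth functions on $V^\circ(\Sig)$, namely those of the form $\sum f_{I,J}(r)\log^I(r)\log^J(t)$ in local coordinates.

\subsection{Forms}
Let $\cA^\bullet_\Sig$ be the sheaf on $\Sig$ of differential graded (dg) algebras generated by $\Clog_\Sig$ inside the smooth forms on $V^\circ(\Sig)$. Its sections are the \defn{logarithmic forms}. We have $\dd r_a=r_a\,\dd u_a$, so $\cA^\bullet_\Sig$ contains the smooth forms on $\Sig$, and in a chart it is the exterior algebra over $\Clog_\Sig$ on the basis $\dd u_1,\ldots,\dd u_{n+k}$.

\begin{proposition}\label{prop:pullback}
For a virtual morphism $\phi\colon\Sig\to\Psi$, the pullback of functions extends uniquely to a map of dg algebras $\phi^{-1}\cA^\bullet_\Psi\to\cA^\bullet_\Sig$. On smooth forms it is the usual pullback.
\end{proposition}

\begin{proof}
Uniqueness holds because functions generate, so we may work in a chart on $\Psi$. Define a map of graded algebras by $\phi^*\dd u_a=\dd\phi^*u_a$. It commutes with $\dd$ on $u_a$ and $\dd u_a$, and it remains to treat smooth functions. By the chain rule, this amounts to the identity
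\[
\dd(r_a\circ\phi)=(r_a\circ\phi)\,\dd\phi^*u_a
\]
over $\Sig^\circ$. Where $r_a\circ\phi>0$, it holds because $\phi^*u_a=\log(r_a\circ\phi)$. At an interior point where $r_a\circ\phi=0$, this non-negative function has a minimum, so both sides vanish.
\end{proof}

By uniqueness, these pullbacks are compatible with composition.

\subsection{Generators and relations}
This subsection identifies our sheaves with those of \cite{DPP}. It is not used later.

\begin{proposition}\label{prop:presentation}
As a sheaf of $\mathscr{C}^\infty$-algebras, $\Clog_\Sig$ is generated by symbols $L(f)=\log f$ for $f\in\Mgp$, subject only to the relations
\begin{enumerate}
\item $L(f_1f_2)=L(f_1)+L(f_2)$;
\item $gL(f)=g\log\alpha(f)$, whenever $g$ is smooth, $f\in\cM$ has no phantom factor, and the right side extends smoothly to $\Sig$.
\end{enumerate}
\end{proposition}

\begin{proof}
The relations hold by Lemma~\ref{lem:dense}. They reduce any germ at $x$ to a polynomial $P=\sum f_IL^I$ in those symbols $L_a=L(z_a)$ with $\alpha(z_a)(x)=0$. Suppose that $P$ vanishes on $V^\circ(\Sig)$ near $x$; we must reduce it to zero. The phantom $u_a$ are independent coordinates, so we may assume that they do not occur. Thus $\sum f_I\log^Ir=0$ in the interior of a box.

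Let $J$ be such that $f_I=0$ for $|I|>|J|$, and put $S=\{a:J_a>0\}$. We claim that $f_J$ is flat along $Z=\{r_a=0\text{ for all }a\in S\}$, meaning that all its derivatives vanish there. We use induction on $|S|$, the case $J=0$ being clear. In one variable, an identity $\sum h_l(r)\log^lr=0$ with smooth $h_l$ gives $h_l(0)=0$ by Lemma~\ref{lem:dense}. Dividing by $r$ and repeating, we see that all the $h_l$ are flat at $0$. Apply this to one variable $r_a$ with $a\in S$, fixing positive values of the others. For every $m$ we obtain
\[
\sum_{I\,:\,I_a=J_a}(\partial_{r_a}^mf_I)|_{r_a=0}\,\prod_{b\ne a}\log^{I_b}r_b=0.
\]
The induction hypothesis for these identities gives the claim.

If $J\neq0$, choose a smooth partition of unity $(\chi_a)_{a\in S}$ on $[0,\infty)^S\setminus\{0\}$, homogeneous of degree zero, with $\chi_a=0$ near $\{r_a=0\}$. The derivatives of $\chi_a$ and $\chi_a\log r_a$ grow at most like powers of the inverse distance to $Z$. Hence $g_a=\chi_af_J$ and $g_a\log r_a$ are smooth, and relation (2) replaces $f_JL^J=\sum_ag_aL^J$ by terms of lower degree. Repeating, we reduce $P$ to a smooth function, which must be zero.
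\end{proof}

\begin{remark}
In \cite{DPP}, one-forms are defined as the dual of the derivations of $\Clog_\Sig$. This agrees with $\cA^1_\Sig$, because the $\partial/\partial u_a$ form a local basis of derivations. Indeed, let $\xi$ be a derivation killing every $u_a$. By Hadamard's lemma, $\xi(g)=\sum\xi(r_a)\partial_{r_a}g$ for smooth $g$. Applying this to the smooth functions $e^{-1/r_a}$ and $e^{-1/r_a}u_a$ gives $\xi(r_a)\,e^{-1/r_a}/r_a=0$ over the interior, so $\xi=0$.
\end{remark}

\section{The logarithmic de Rham theorem}

\subsection{The homotopy operator}
Fix a box $B$, an index $a$, and a value $c$ taken by $u_a$ on $V^\circ(B)$.

\begin{lemma}\label{lem:primitive}
If $F$ is a logarithmic function on $B$, so are $F|_{u_a=c}$ and $\int_c^{u_a}F\,\dd u_a$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, only a compact subset of $B$ is involved near any given point, and the other $u_b$ are parameters. So we may take $F=f(r)u_a^j$. The result is immediate if $z_a$ is a phantom, or if $r_a$ is positive on $B$. Otherwise, write $f=f|_{r_a=0}+r_ag$ with $g$ smooth. The first term integrates to a polynomial in $u_a$. For the second, rescaling the integration variable gives
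\begin{equation}\label{eq:primitive}
\int_{-\infty}^{u_a}r_a\,g\,u_a^j\,\dd u_a
=r_a\int_0^1g(\ldots,\tau r_a,\ldots)\,(u_a+\log\tau)^j\,\dd\tau.
\end{equation}
Expanding the binomial, we see that this is $r_a$ times a polynomial in $u_a$ with smooth coefficients.
\end{proof}

It follows that the classical operator
\[
K\omega=\int_c^{u_a}(\partial_{u_a}\lrcorner\,\omega)\,\dd u_a
\]
on the product of intervals $V^\circ(B)$, in which the integral acts on coefficients, preserves logarithmic forms. By the fundamental theorem of calculus,
\begin{equation}\label{eq:homotopy}
\dd K\omega+K\dd\omega=\omega-\omega|_{u_a=c,\ \dd u_a=0}.
\end{equation}

Suppose now that $r_a$ ranges over $[0,b)$ and that $\omega$ has compact support in $B$. Choose $c$ so that the support lies in $\{r_a<e^c\}$. Then $K\omega$ is independent of $c$ and has compact support, and the last term of \eqref{eq:homotopy} vanishes. Hence
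\begin{equation}\label{eq:contraction}
\dd K+K\dd=\mathrm{id}\qquad\text{on }\cA_c^\bullet(B),\text{ for any box $B$ that meets the boundary.}
\end{equation}

\subsection{The Poincar\'e lemma}
\begin{theorem}\label{thm:deRham}
The complex $\cA^\bullet_\Sig$ is a fine resolution of $\RR$. The inclusion of smooth forms therefore induces isomorphisms
\[
\HH^\bullet(\Sig;\RR)\cong\HH^\bullet(\cA(\Sig)),\qquad
\HH^\bullet_c(\Sig;\RR)\cong\HH^\bullet(\cA_c(\Sig)),
\]
natural for virtual morphisms (proper ones in the second case).
\end{theorem}

\begin{proof}
Applying \eqref{eq:homotopy} for $a=1,\ldots,n+k$ in turn shows that the cohomology of a box is $\RR$ in degree zero. The sheaves are modules over $\mathscr{C}^\infty_\Sig$, hence fine. Smooth forms give another fine resolution of $\RR$, and their inclusion is natural by Proposition~\ref{prop:pullback}.
\end{proof}

Homotopy invariance and the K\"unneth formula are inherited from singular cohomology.

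\subsection{Relative cohomology}
A \defn{diagram} $Z_\bullet$ is a contravariant functor from finite sets and injections to manifolds with log corners and virtual morphisms. It consists of objects $Z_0,Z_1,\ldots$, with actions of the groups $\mathfrak{S}_j$ and face maps $d_1,\ldots,d_j\colon Z_j\to Z_{j-1}$. Its de Rham complex is
\[
\cA^m(Z_\bullet)=\bigoplus_{j\ge0}\cA^{m-j}(Z_j)^{\mathrm{alt}},\qquad
D=(-1)^j\dd+\sum_{l=1}^{j+1}(-1)^{l-1}d_l^*\quad\text{on the $j$th summand},
\]
where ``alt'' denotes the forms on which $\mathfrak{S}_j$ acts by the sign. The singular cohomology of $Z_\bullet$ is defined by the same formula with singular cochains.

The main example is $\partial^\bullet\Sig$. A regularization gives a second diagram $(\partial^\bullet\Sig)^\bas$, with the same underlying spaces and face maps $p\circ d_l\circ s_j$. These maps compose correctly by \eqref{eq:compatible}.

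\begin{theorem}\label{thm:relative}
The complex $\cA(Z_\bullet)$ naturally computes the singular cohomology of $Z_\bullet$. The same holds with compact supports if the face maps are proper. For $Z_\bullet=\partial^\bullet\Sig$ or $(\partial^\bullet\Sig)^\bas$, the result is the cohomology of the pair $(\Sig,\Sig\setminus\Sig^\circ)$, and the inclusion into $\cA_c(Z_\bullet)$ of the smooth forms with compact support in $\Sig^\circ$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Taking alternating parts is exact, and each total degree involves finitely many $j$. So the first two statements follow from Theorem~\ref{thm:deRham}, applied to each $Z_j$.

For the boundary diagrams, the maps $\partial^j\Sig\to\Sig$ are proper with finite fibres, and the total complex consists of the sections of a complex of fine sheaves on $\Sig$. Consider a point lying on exactly $e$ local boundary hypersurfaces. By the Poincar\'e lemma, the stalk there is quasi-isomorphic to $\bigwedge^\bullet\RR^e$, with differential given by multiplication by $(1,\ldots,1)$. This is $\RR$ for $e=0$ and is acyclic for $e>0$. The complex therefore resolves the extension by zero of $\RR_{\Sig^\circ}$. So does the extension by zero of the smooth forms on $\Sig^\circ$, which gives the last statement.
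\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{Regularized integration}

\subsection{Statement and strategy}
Let $(\Sig,s)$ be an oriented regularized manifold with log corners of dimension $n$. The scale $s_0$ turns a logarithmic form $\omega$ into an ordinary form $s_0^*\omega$ on $\Sig^\circ$; in the absence of phantoms this is just the restriction of $\omega$. We call $\omega\in\cA^n_c(\Sig)$ \defn{convergent} if $s_0^*\omega$ is absolutely integrable. We usually omit $s$ from the notation for the integral.

\begin{theorem}\label{thm:integral}
There is a unique family of linear functionals $\int_\Sig\colon\cA^n_c(\Sig)\to\RR$, indexed by the oriented regularized manifolds with log corners of all dimensions $n$, such that
\begin{enumerate}
\item[(I1)] $\int_\Sig\omega=\int_{\Sig^\circ}s_0^*\omega$ if $\omega$ is convergent;
\item[(I2)] $\int_\Sig\dd\eta=\int_{\partial\Sig}i^*\eta$ for all $\eta\in\cA^{n-1}_c(\Sig)$.
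\end{enumerate}
This family satisfies the change of variables formula:
\begin{enumerate}
\item[(I3)] If $\phi\colon\Psi\to\Sig$ is an open embedding compatible with the regularizations, and $\phi_*$ is extension by zero, then $\int_\Sig\phi_*\omega=\pm\int_\Psi\omega$, according as $\phi$ preserves or reverses the orientation.
\end{enumerate}
\end{theorem}

We argue by induction on $n$. For $n=0$ every form is convergent and there is nothing to prove. Let $n\ge1$, and assume the theorem in lower dimensions. The right side of (I2) is then defined, and we call a functional on $\cA^n_c(\Sig)$ \defn{admissible} if it satisfies (I1) and (I2). We will show that $\Sig$ has at most one admissible functional, construct one on each box, and glue.

It is convenient to write
\[
\overline\omega=p^*s_0^*\omega.
\]
This operation is a map of dg algebras, does not enlarge supports, and kills forms of degree greater than $n$. Since $p\circ s_0=\mathrm{id}$, we have $s_0^*(\omega-\overline\omega)=0$. In particular, if $\omega\in\cA^n_c(\Sig)$, then $\omega-\overline\omega$ is convergent and its integral in (I1) is zero.

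\subsection{Uniqueness}\label{sec:unique}
\begin{lemma}\label{lem:unique}
Every $\omega\in\cA_c^n(\Sig)$ is the sum of a convergent form and a form $\dd\eta$ with $\eta\in\cA_c^{n-1}(\Sig)$. Hence $\Sig$ has at most one admissible functional.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\omega$ is supported in a box. If the box does not meet the boundary, $\omega$ is convergent. Otherwise, since $\dd\overline\omega=0$, equation \eqref{eq:contraction} gives $\omega=(\omega-\overline\omega)+\dd K\overline\omega$.
\end{proof}

Given $\phi$ as in (I3) and an admissible functional $\lambda$ on $\Sig$, the functional $\pm\lambda\circ\phi_*$ on $\Psi$ is admissible, by (I3) for the boundaries. Thus admissibility passes to open subsets. Moreover, (I3) in dimension $n$ will follow from Lemma~\ref{lem:unique} once existence is known.

\subsection{Existence}\label{sec:exist}
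The regularization enters through the following two identities.

\begin{lemma}\label{lem:boundary}
For $\eta\in\cA_c^{n-1}(\Sig)$ and $\zeta\in\cA_c^{n-2}(\Sig)$, we have
\[
\int_{\partial\Sig}i^*\overline\eta=\int_{\partial\Sig}i^*\eta
\qquad\text{and}\qquad
\int_{\partial\Sig}i^*\dd\zeta=0.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:compatible} for $j=1$ says that $s_1^*i^*(\overline\eta-\eta)=0$, so the first identity follows from (I1) on $\partial\Sig$. The second is vacuous for $n=1$. For $n\ge2$, by (I2) on $\partial\Sig$, it concerns the integral of the pullback of $\zeta$ to $\partial^2\Sig$. The transposition in $\mathfrak{S}_2$ preserves this form and the regularization, and reverses the orientation. So the integral vanishes by (I3).
\end{proof}

\begin{lemma}\label{lem:box}
Every box $B\subset\Sig$ has an admissible functional.
\end{lemma}

\begin{proof}
If $B$ does not meet the boundary, take the ordinary integral of $s_0^*\omega$. Otherwise, number the coordinates so that $r_1$ ranges over $[0,b)$, let $K$ be the operator \eqref{eq:contraction} for $a=1$, and put
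\[
\lambda(\omega)=\int_{\partial B}i^*K\overline\omega.
\]
Property (I2) follows from \eqref{eq:contraction} and Lemma~\ref{lem:boundary}:
\[
\lambda(\dd\eta)=\int_{\partial B}i^*K\dd\overline\eta
=\int_{\partial B}i^*\overline\eta-\int_{\partial B}i^*\dd K\overline\eta
=\int_{\partial B}i^*\eta.
\]

For (I1), let $\omega$ be convergent. Write $\overline\omega=F\,\dd u_1\wedge\cdots\wedge\dd u_n$, where $F$ involves no phantoms. Reversing the orientation changes the sign of both sides of (I1), so we may assume that these coordinates are positively oriented.

We first show that $F$ is divisible by $r_a$ for each face $r_a=0$ of $B$. Expanding the coefficients of $F$ to first order gives $F=F_0+r_aG$. Here $G$ is a logarithmic function, and $F_0$ is a polynomial in $u_a$ whose coefficients depend only on the other variables. The term $r_aG$ is integrable in $u_a$ near $-\infty$. By Fubini's theorem, so is $F$, for almost all values of the other variables. A polynomial that is integrable near $-\infty$ is zero, so $F_0=0$ by continuity. Thus $F=r_aG$, and $G$ has the same support as $F$.

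For $a>1$ it follows that $K\overline\omega$ is divisible by $r_a$, and so vanishes on the face $r_a=0$. To treat the face $r_1=0$, write
\[
K\overline\omega=\Bigl(-H+\int_{-\infty}^{u_1}F\,\dd u_1\Bigr)\dd u_2\wedge\cdots\wedge\dd u_n,
\qquad H=\int_{-\infty}^{c}F\,\dd u_1.
\]
By \eqref{eq:primitive}, $H$ is a logarithmic function of $r_2,\ldots,r_n$, and the other term in parentheses is divisible by $r_1$. The restriction to this face is therefore $-H\,\dd u_2\wedge\cdots\wedge\dd u_n$. This form involves no phantoms, and it is absolutely integrable by Fubini's theorem. The boundary orientation of the face is given by $-\dd u_2\wedge\cdots\wedge\dd u_n$, so (I1) on $\partial B$ yields
\[
\lambda(\omega)=\int H\,\dd u_2\cdots\dd u_n=\int F\,\dd u_1\cdots\dd u_n=\int_{B^\circ}s_0^*\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Cover $\Sig$ by boxes $B_\nu$, with admissible functionals $\lambda_\nu$ and a subordinate partition of unity $\chi_\nu$. By Lemma~\ref{lem:unique}, the $\lambda_\nu$ agree on overlaps. Hence the functional $\omega\mapsto\sum_\nu\lambda_\nu(\chi_\nu\omega)$ restricts to $\lambda_\nu$ on each $B_\nu$. It is admissible, since (I1) and (I2) are linear conditions that can be checked on the forms $\chi_\nu\omega$ and $\chi_\nu\eta$. This completes the induction.
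\end{proof}

\begin{example}
A regularization of $[0,1]$ is a pair of tangential basepoints $\mu_0\partial_r$ at $0$ and $-\mu_1\partial_r$ at $1$. Every logarithmic one-form is $\dd F$ for some $F$, and its integral is the difference of the values of $F$ at these two virtual points. By the proof of Lemma~\ref{lem:dense}, this is the constant term of the polynomial in $\log\varepsilon$ that approximates $\int_{\mu_0\varepsilon}^{1-\mu_1\varepsilon}\dd F$ as $\varepsilon\to0$. We recover the classical finite part.
\end{example}

\subsection{Fubini's formula}
We declare the integral to be zero on forms whose degree is not the dimension.

\begin{corollary}
For compactly supported logarithmic forms $\omega$ on $\Sig$ and $\omega'$ on $\Sig'$,
\[
\int_{\Sig\times\Sig'}\omega\wedge\omega'=\int_\Sig\omega\cdot\int_{\Sig'}\omega'.
\]
\end{corollary}

\begin{proof}
Let $n$ and $n'$ be the dimensions. If either factor has degree greater than the corresponding dimension, it is killed by the scale, and both sides vanish. So we may assume that the degrees are $n$ and $n'$, and we use induction on $n+n'$. If both forms are convergent, the formula is classical. By Lemma~\ref{lem:unique}, it remains to treat the case where one of them is exact.

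Suppose that $\omega=\dd\eta$. The first observation shows that $\eta\wedge\dd\omega'$ has integral zero over $\Sig\times\Sig'$, and that $\eta\wedge\omega'$ has integral zero over $\Sig\times\partial\Sig'$. By (I2) and induction,
\[
\int_{\Sig\times\Sig'}\dd\eta\wedge\omega'=\int_{\partial\Sig\times\Sig'}i^*\eta\wedge\omega'
=\int_{\partial\Sig}i^*\eta\cdot\int_{\Sig'}\omega'
=\int_\Sig\omega\cdot\int_{\Sig'}\omega'.
\]
The case $\omega'=\dd\eta'$ is the same, since the signs $(-1)^n$ from the Leibniz rule and from the orientation of $\Sig\times\partial\Sig'$ cancel.
\end{proof}

\subsection{The fundamental class}
We identify forms on $(\partial^j\Sig)^\bas$ with their pullbacks under $p$.

\begin{proposition}\label{prop:fundamental}
The functional
\[
T(\omega_0,\omega_1,\ldots)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\partial^j\Sig}\omega_j
\]
on $\cA^n_c((\partial^\bullet\Sig)^\bas)$ vanishes on coboundaries. On $\HH^n_c(\Sig,\Sig\setminus\Sig^\circ;\RR)$ it induces the pairing with the fundamental class.
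\end{proposition}

\begin{proof}
Let $\eta$ be an alternating $(n-j)$-form on $(\partial^{j-1}\Sig)^\bas$. Its pullback by the $l$th face map of the diagram is $\overline{d_l^*\eta}$, which has the same integral as $d_l^*\eta$. The maps $d_l$ and $d_j$ differ by a permutation of sign $(-1)^{j-l}$. Hence (I3) and (I2) give
\[
T(D\eta)=\frac{1}{(j-1)!}\Bigl(\int_{\partial^{j-1}\Sig}\dd\eta-\int_{\partial^j\Sig}d_j^*\eta\Bigr)=0.
\]
By Theorem~\ref{thm:relative}, every class is represented by a smooth form with compact support in $\Sig^\circ$. On such forms both functionals are the ordinary integral.
\end{proof}

For $\omega\in\cA^n_c(\Sig)$, the tuple $(s_0^*\omega,0,\ldots)$ is a cocycle for degree reasons. So $\int_\Sig\omega$ is the pairing of its class with the fundamental class, which is the definition adopted in \cite{DPP}. This proves Theorem~\ref{thm:main}(2).

\section{Periods of varieties with log corners}

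\subsection{Kato--Nakayama spaces}
A \defn{variety with log corners} is a separated log scheme $X$ of finite type over $\CC$ or $\RR$ that is, \'etale locally, strict and \'etale over a product of copies of the log line $\mathbb{A}^1\log\{0\}$ and of its origin, the log point. Virtual morphisms are defined as before, with invertible functions in place of positive ones.

We work on the complex analytification. There we have local holomorphic coordinates $z_1,\ldots,z_n$ and phantoms $z_{n+1},\ldots,z_{n+k}$, and the germs of $\Mgp$ have the form \eqref{eq:germ} with $h$ a holomorphic unit. The \defn{Kato--Nakayama space} $\KN(X)$ consists of the pairs $(x,\theta)$, where $\theta\colon\Mgp_x\to S^1$ is a homomorphism with $\theta(h)=h(x)/|h(x)|$ for units $h$. The polar coordinates $|z_a|$ and $\theta(z_a)$ identify it locally with an open subset of the manifold with log corners
\[
([0,\infty)\times S^1)^n\times([0)\times S^1)^k.
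\]
In such a chart, a section $f=hz^m$ of $\Mgp_X$ gives a smooth circle-valued function $\theta(f)$, and a section $|f|=|h|\prod|z_a|^{m_a}$ of $\Mgp_{\KN(X)}$.

\begin{proposition}\label{prop:KN}
These charts make $\KN(X)$ a manifold with log corners. A virtual morphism $\phi\colon X\to Y$ induces a virtual morphism $\KN(\phi)$, given functorially by
\[
(x,\theta)\mapsto(\phi(x),\theta\circ\phi^*),\qquad|f|\mapsto|\phi^*f|.
\]
\end{proposition}

\begin{proof}
We first consider a virtual morphism between charts, with coordinates $w_a$ on the target. The angular coordinates of the image are the smooth functions $\theta(\phi^*w_a)$. The radial ones are $|g|$, where $g=w_a\circ\phi$ with $w_a$ basic. On a small polydisc around a given point, either $g=0$, or $g$ is a unit on a dense open set, where it agrees with $\phi^*w_a=hz^m$. In the second case there is no phantom factor, and $g=hz^m$ with $m\ge0$ because $g$ is holomorphic. In both cases $|g|$ is smooth in polar coordinates.

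Define the pullback on $\Mgp$ by composition on positive functions and by $|w_a|\mapsto|\phi^*w_a|$. These rules agree where $w_a$ is a unit, and they send $|f|$ to $|\phi^*f|$ for every $f$. This description is independent of coordinates and compatible with composition.

Finally, a change of chart permutes the non-invertible coordinates up to units, and preserves phantoms. By the above it induces a diffeomorphism that preserves $\cM$ and $\alpha$, so the charts are compatible.
\end{proof}

\subsection{Real points}
If $X$ is defined over $\RR$, complex conjugation acts on $\KN(X)$. Let $\KN_\RR(X)$ be the fixed set, equipped with the quotient of the restricted log structure by this involution. The construction is natural, since virtual morphisms over $\RR$ commute with conjugation.

\begin{proposition}
The space $\KN_\RR(X)$ is a manifold with log corners, embedded in $\KN(X)$ and mapping onto $X(\RR)$.
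\end{proposition}

\begin{proof}
At a real point $x$, conjugation acts on holomorphic germs and on $\cM_x$ by an involution $f\mapsto f^\dagger$. It permutes the non-invertible coordinates up to units, preserving phantoms. If it exchanges two of them, replace the second by the conjugate of the first. If instead $z^\dagger=hz$, then $hh^\dagger=1$, and we replace $z$ by the invariant element $(\mu+\bar\mu h)z$, choosing $\mu\in\CC$ so that the factor is a unit. Complete the basic coordinates so obtained to a holomorphic coordinate system using invariant functions, whose differentials span the cotangent space.

In these coordinates, $\KN(X)$ is locally a product of factors $\CC$, $E\times S^1$ and $(E\times S^1)^2$, where $E$ is $[0,\infty)$ or $[0)$. The involution conjugates $\CC$ and $S^1$, and in the last case it also exchanges the two copies. The fixed loci are $\RR$, $E\times\{\pm1\}$ and $E\times S^1$, respectively; in the last case the quotient identifies the two radial generators.
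\end{proof}

\subsection{Tangential basepoints}
\begin{proposition}\label{prop:basepoints}
Virtual morphisms $\operatorname{Spec}\CC\to X$ correspond naturally and bijectively to virtual points of $\KN(X)$. If $X=Y\log D$ for a normal crossing divisor $D$ in a smooth variety $Y$, they are Deligne's tangential basepoints \cite[\S15]{Deligne}.
\end{proposition}

\begin{proof}
Such a morphism is a pair $(x,\gamma)$, where $\gamma\colon\Mgp_x\to\CC^\times$ is a homomorphism extending evaluation of units. Polar decomposition gives the point $(x,\gamma/|\gamma|)$ of $\KN(X)$ and the virtual point $v(|f|)=|\gamma(f)|$ over it. This is a bijection, because both sides amount to a free choice of $\gamma(z_a)\in\CC^\times$ for each non-invertible coordinate. For $Y\log D$, the vectors $\gamma(z_a)\partial_{z_a}$ give a nonzero normal vector to each branch of $D$ at $x$. They are independent of coordinates since $\gamma(hz_a)=h(x)\gamma(z_a)$.
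\end{proof}

\subsection{Periods}\label{sec:periods}
The algebraic logarithmic de Rham complex $\Omega^\bullet_X$ is generated by regular functions and the forms $\dlog f$ for $f\in\Mgp$. Locally it is the exterior algebra on the $\dlog z_a$. By Proposition~\ref{prop:basepoints}, the functions $\gamma(z_a)$ are complex coordinates on $V^\circ(\KN(X))$. Hence the rule
\begin{equation}\label{eq:dlog}
\dlog f\longmapsto\frac{\dd\gamma(f)}{\gamma(f)}=\dd\log|f|+\frac{\dd\theta(f)}{\theta(f)}
\end{equation}
embeds $\Omega_X^\bullet$ in the direct image of $\cA^\bullet_{\KN(X)}\otimes\CC$. Pullback along $\KN(\phi)$ sends a regular function $g$ to $g\circ\phi$, and $\dlog f$ to $\dlog\phi^*f$. So $\Omega^\bullet_X$ is functorial for virtual morphisms and the embedding is natural. Using Godement resolutions and totalizing, we obtain the de Rham cohomology $\HH^\bullet_{\mathrm{dR}}(X_\bullet)$ of any diagram of complex varieties with log corners, and a natural map
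\begin{equation}\label{eq:comparison}
\HH^\bullet_{\mathrm{dR}}(X_\bullet)\longrightarrow\HH^\bullet\bigl(\cA(\KN(X_\bullet))\otimes\CC\bigr)\cong\HH^\bullet(\KN(X_\bullet);\CC).
\end{equation}

We quote the following case of Kato--Nakayama's comparison theorem \cite[Theorems 0.2(2) and 3.8]{KN}. Let $X$ be a complex variety with log corners. Let $\mathcal{O}^{\log}$ be the sheaf on $\KN(X)$ obtained from the holomorphic functions by adjoining local logarithms of the sections of $\Mgp$; its stalks are polynomial rings in the logarithms of the non-invertible coordinates. \emph{Then $\mathcal{O}^{\log}\otimes\Omega_X^\bullet$ is a resolution of $\CC$, and the natural map}
\[
\mathbb{H}^\bullet(X,\Omega_X^\bullet)\to\mathbb{H}^\bullet(\KN(X),\mathcal{O}^{\log}\otimes\Omega^\bullet_X)
\]
\emph{is an isomorphism.}

A \defn{logarithmic cycle} in $X_\bullet$ is a compact oriented regularized manifold with log corners $\Sig$, together with a morphism of diagrams $\phi\colon(\partial^\bullet\Sig)^\bas\to\KN(X_\bullet)$. Its homology class $[\phi]$ is the image of the fundamental class of $\Sig$.

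\begin{theorem}
The map \eqref{eq:comparison} is an isomorphism. Let $\phi$ be a logarithmic cycle of dimension $n$, and let $(\omega_j)$ be a cocycle of logarithmic forms representing a class in $\HH^n_{\mathrm{dR}}(X_\bullet)$. Then the corresponding period is
\[
\bigl\langle[\phi],[\omega]\bigr\rangle=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\partial^j\Sig}\phi_j^*\omega_j.
\]
In particular, the period of a closed algebraic $n$-form $\omega$ on $X_0$ that pulls back to zero on $X_1$ is the regularized integral $\int_\Sig\phi_0^*\omega$.
\end{theorem}

\begin{proof}
For a single variety, sending the logarithm of $f$ to $\log|f|+\mathrm{i}\arg\theta(f)$ extends \eqref{eq:dlog} to a map $\mathcal{O}^{\log}\otimes\Omega^\bullet_X\to\cA^\bullet_{\KN(X)}\otimes\CC$. Both sides resolve $\CC$, so \eqref{eq:comparison} is the isomorphism of Kato--Nakayama. The case of a diagram follows by totalizing. By the naturality in Theorem~\ref{thm:relative}, the period is the pairing of $\phi^*[\omega]$ with the fundamental class of $\Sig$, and Proposition~\ref{prop:fundamental} gives the formula.
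\end{proof}

This proves Theorem~\ref{thm:main}(3).

\end{document}
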